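\documentclass[preprint,prd,aps,amsmath,amssymb]{revtex4}

\begin{document}
\title{Quantum Brownian motion of a recoiling particle near a point-like reflecting boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacuum-induced Brownian motion of a scalar charge near a perfect mirror in $(1+1)$ dimensions is studied with the position of the particle treated as a quantum operator. At leading order in the charge, the velocity dispersion is obtained for an arbitrary wave function. It is always finite, although the mirror is ideal and the switching is sudden. For slow particles, the known divergences at the light round-trip time and at the mirror are replaced by asymptotically optimal, state-independent bounds. In the limit of measuring times long compared with the Compton time, the mirror can lower the free-space dispersion by at most one quarter and raise it by at most one half. Gaussian smearing of the position is recovered for wide packets and shown to fail for narrow ones. Finally, the mean squared velocity is bounded for arbitrary charge, with backreaction included.
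\end{abstract}

\maketitle

\section{Introduction}
Vacuum fluctuations of a quantum field exert a random force on a charge, and a mirror changes the statistics of this force. The resulting Brownian motion was described by Yu and Ford \cite{yu2004} for an electric charge near a conducting plane. Its main features are already present in the $(1+1)$-dimensional scalar model of De Lorenci, Moreira, and Silva \cite{dms2014}. There, a particle of mass $m$ and charge $g$ at a distance $x$ from a Dirichlet boundary acquires in a time $\tau$ the renormalized velocity dispersion
\begin{equation}
(\Delta v)^2_{\rm ren}=\frac{g^2}{2\pi m^2}\ln\left|1-\frac{\tau^2}{4x^2}\right| .
\label{old}
\end{equation}
(We set $\hbar=c=1$.) This expression tends to $+\infty$ at the mirror and to $-\infty$ at the round-trip time $\tau=2x$. In particular, it puts no limit on the subvacuum effect, that is, on the reduction of the dispersion below its free-space value.

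Three kinds of remedy have been explored. The interaction can be switched smoothly \cite{seriu2008,drs2016,camargo2018}, a method that has been extended to any dimension and field mass \cite{camargo2019}; a smearing in time was also considered in Ref.~\cite{seriu2009}. The mirror can be replaced by a dispersive medium \cite{ribeiro2023}. Finally, the result can be averaged over a Gaussian distribution of positions of the particle \cite{dms2014} or of the boundaries \cite{guedes2025}, following an idea of Ford and Svaiter \cite{ford1998}. In all these treatments the position entering the field correlations is classical. The finite answer depends on an added parameter (a switching time, a conductivity, or a width), and the divergence returns in the ideal limit. Whether position smearing represents the actual quantum motion of the particle was left open in Ref.~\cite{dms2014}.

In this paper we keep the perfect mirror and the sudden switching, and we quantize the motion of the particle. The system is then a Nelson model \cite{nelson1964} on a half-line. A similar step was taken for particle detectors in free space by Stritzelberger and Kempf \cite{kempf2020}. In Sec.~\ref{motion} we find the dispersion at order $g^2$, the order of Eq.~(\ref{old}), for an arbitrary wave function, and show that recoil alone makes it finite. For slow particles the boundary term reduces to Eq.~(\ref{main}), which replaces Eq.~(\ref{old}). In Sec.~\ref{limits} we determine its range over all slow states. In units of $g^2/\pi m^2$, and up to errors that vanish in the nonrelativistic regime, it extends from $-\frac14\ln m\tau-0.29$ to $\frac12\ln m\tau-0.50$. In Sec.~\ref{back} we bound the mean squared velocity without expanding in $g$.

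\section{Vacuum fluctuations and Brownian motion with recoil}
\label{motion}
The particle has position $X$ and momentum $p$, and it is confined to $x>0$. Both its wave function and the field vanish at $x=0$. The Hamiltonian is
\begin{equation}
H=\frac{p^2}{2m}+\int_0^\infty\! dk\,k\,a_k^\dagger a_k+g\phi(X),\qquad
\phi(x)=\int_0^\infty\!\frac{dk}{\sqrt{\pi k}}\,\sin kx\,(a_k+a_k^\dagger),
\label{H}
\end{equation}
with $[a_k,a^\dagger_{k'}]=\delta(k-k')$. At $t=0$ the particle has a normalized wave function $\psi_0$ and the field is in its vacuum. As in Ref.~\cite{dms2014}, we study the velocity imparted by the field during the measuring time,
\begin{equation}
v=-\frac{g}{m}\int_0^\tau dt\,(\partial_x\phi)\big(X(t),t\big),
\label{v}
\end{equation}
where $X(t)$ is now a Heisenberg operator. The relation to the variance of $p/m$ is discussed at the end of Sec.~\ref{limits}. The mean of $v$ is of order $g^2$. Hence at order $g^2$ we have $(\Delta v)^2=\langle v^2\rangle$, with $X(t)$ and $\phi$ evolving as they do for $g=0$:
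\begin{equation}
(\Delta v)^2=\frac{g^2}{\pi m^2}\int_0^\infty dk\,k\,
\Big\|\int_0^\tau dt\,e^{ikt}\cos[kX(t)]\,\psi_0\Big\|^2 .
\label{norm}
\end{equation}
Nothing has been subtracted from this expression.

The wall can be handled exactly. We extend the wave function to a normalized odd function on the line, so that its evolution $\psi_t$ is that of a free particle. Since $\cos kx$ is even, it preserves odd functions, and Eq.~(\ref{norm}) can be evaluated on the whole line. We label the state by $\psi=\psi_{\tau/2}$, with unitary Fourier transform $\hat\psi$, and measure time in the integral from $\tau/2$. The two exponentials in the cosine take the momenta $q\mp k$ to $q$. Therefore
\begin{equation}
(\Delta v)^2=\frac{g^2}{4\pi m^2}\int_0^\infty\! dk\,k\int_{-\infty}^\infty\! dq\,
\big|s(\Omega_+)\hat\psi(q-k)+s(\Omega_-)\hat\psi(q+k)\big|^2,
\label{exact}
\end{equation}
where
\begin{equation}
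s(\Omega)=\frac{2\sin(\Omega\tau/2)}{\Omega},\qquad
\Omega_\pm=k\,b_\pm,\qquad b_\pm=1\pm\frac qm-\frac{k}{2m}.
\nonumber
\end{equation}
Expanding the square, and setting $p=q\mp k$ in the diagonal terms, we find
\begin{eqnarray}
(\Delta v)^2&=&\frac{g^2}{\pi m^2}\,(F+B),
\label{split}\\
F&=&\int dp\,|\hat\psi(p)|^2\,\big[I(1+p/m)+I(1-p/m)\big],
\label{F}\\
B&=&\frac12\,{\rm Re}\int_0^\infty\! dk\,k\int dq\,\hat\psi^*(q+k)\hat\psi(q-k)\,s(\Omega_+)s(\Omega_-),
\label{B}
\end{eqnarray}
with $I(a)=\frac14\int_0^\infty dk\,k\,s^2(ak+k^2/2m)$. The same calculation with the Minkowski modes $e^{ikx}/\sqrt{4\pi|k|}$ gives $F$ alone. Thus $F$ is the free-space contribution for the same distribution of speeds, and $B$ is the boundary term.

Both terms are finite in every state. To see this, put $\Omega=ak+k^2/2m$ and recall that $\int_0^\infty s^2d\Omega=\pi\tau$. If $a\ge0$, then $k\,dk\le m\,d\Omega$, and $I\le\pi m\tau/4$. If $a<0$, write $\Omega=k(k-k_0)/2m$ with $k_0=2m|a|$. On each of the intervals $k\le2k_0/5$ and $k\ge2k_0/3$, $\Omega$ is monotonic and $k\,dk\le4m|d\Omega|$. They contribute to $I$ at most $\pi m\tau$ and $2\pi m\tau$, respectively. Between them $|\Omega|\ge kk_0/6m$, and $s^2\le2\tau/|\Omega|$ gives a contribution of at most $4m\tau/5$. At least one of the two arguments of $I$ in Eq.~(\ref{F}) is positive, and $|B|\le F$ by the Cauchy--Schwarz inequality. It follows that
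\begin{equation}
0\le(\Delta v)^2\le\frac{8g^2\tau}{m}
\label{finite}
\end{equation}
for all $\psi_0$ and all $\tau$. Neither divergence of Eq.~(\ref{old}) survives, however sharply the particle is localized.

Much more can be said in the nonrelativistic regime. We call a state \emph{slow} if it has finite $\langle X^2\rangle$ and $\hat\psi(p)=0$ for $|p|>mw$, where $w\le1/2$. No assumption is made on its shape or location. From now on $m\tau$ is large, and we define
\begin{equation}
\ell=\sqrt{\frac{\tau}{2m}},\qquad \epsilon=\frac{\ell}{\tau},\qquad
\eta=w+w^2\ln m\tau+\frac{1}{\sqrt{m\tau}} .
\label{eta}
\end{equation}
The constants denoted by $C$, or implied by $O(\cdot)$, do not depend on $m$, $\tau$, $w$, or the state.

We first evaluate $F$. For $a>0$ let $y=k/2ma$, so that $\Omega=2ma^2y(1+y)$ and
\begin{equation}
2a^2I(a)=\int_0^\infty\frac{d\Omega}{\Omega}\,\rho\,(1-\cos\Omega\tau),\qquad
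\rho=\frac{1}{(1+y)(1+2y)} .
\nonumber
\end{equation}
Write $\rho(1-\cos\Omega\tau)=\rho-\cos\Omega\tau+(1-\rho)\cos\Omega\tau$. With a lower limit $\delta\to0$, the first two terms give $\ln(2ma^2/\delta)-1$ and $\gamma+\ln\delta\tau$, where $\gamma$ is Euler's constant. The function $(1-\rho)/\Omega$ decreases monotonically from $3/2ma^2$ to zero, so the third term contributes at most $3/(2ma^2\tau)$ in modulus. The terms odd in $p$ cancel in Eq.~(\ref{F}), leaving
\begin{equation}
F=\ln 2m\tau+\gamma-1+O(\eta).
\label{Fslow}
\end{equation}

The boundary term can be written as
\begin{eqnarray}
B&=&{\rm Re}\int_0^\infty\frac{dk}{k}\int dq\,\hat\psi^*(q+k)\hat\psi(q-k)\,\frac{N}{b_+b_-},
\label{BN}\\
N&=&2\sin\frac{\Omega_+\tau}{2}\sin\frac{\Omega_-\tau}{2}=\cos\frac{kq\tau}{m}-\cos(k\tau-k^2\ell^2).
\nonumber
\end{eqnarray}
In a slow state only the region $|q|+k\le mw$ contributes. There $b_+b_-\ge1/4$, $0\le1-b_+b_-\le k/m+w^2$, and $|N|\le\min(2,k^2\tau^2/2)$. Moreover, $\int dq\,|\hat\psi(q+k)\hat\psi(q-k)|\le1$. Replacing $b_+b_-$ by 1 therefore changes $B$ by at most
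\begin{equation}
4\int_0^{mw}\frac{dk}{k}\Big(\frac km+w^2\Big)\min\Big(2,\frac{k^2\tau^2}{2}\Big)
\le8w+4w^2\Big(1+2\ln_+\frac{mw\tau}{2}\Big)=O(\eta),
\nonumber
\end{equation}
where $\ln_+=\max(\ln,0)$. The integral over $q$ can now be done. With the notation $\langle h\rangle_t=\int dx\,h(x)|\psi_t(x)|^2$, we have
$\int dq\,\hat\psi^*(q+k)\hat\psi(q-k)e^{2ikqt/m}=\langle e^{2ikx}\rangle_{\tau/2+t}$. Hence
\begin{equation}
B=\int_0^\infty\frac{dk}{k}\Big[\frac{\langle\cos2kx\rangle_0+\langle\cos2kx\rangle_\tau}{2}
-\langle\cos2kx\rangle_{\tau/2}\cos(k\tau-k^2\ell^2)\Big]+O(\eta).
\nonumber
\end{equation}
We add and subtract $\cos k\ell$ in the bracket, and use
\begin{equation}
\ln|z|=\int_0^\infty\frac{dk}{k}\,(\cos k-\cos kz),\qquad
{\cal L}(z)\equiv\int_0^\infty\frac{dk}{k}\,\big[\cos k-\cos(kz-k^2)\big].
\label{L}
\end{equation}
When cut off at any finite $k$, these integrals are bounded by $2\big|\ln|z|\big|$ and $C+2\ln(1+|z|)$, respectively. (In the second one, van der Corput's lemma bounds the part $k>1$ uniformly in $z$.) The densities $|\psi_t|^2$ are bounded and have finite second moments, so integration and averaging may be exchanged. We conclude that, in every slow state,
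\begin{equation}
B=\frac12\Big\langle{\cal L}\Big(\frac{\tau-2x}{\ell}\Big)+{\cal L}\Big(\frac{\tau+2x}{\ell}\Big)\Big\rangle_{\tau/2}
-\frac12\Big\langle\ln\frac{2|x|}{\ell}\Big\rangle_0-\frac12\Big\langle\ln\frac{2|x|}{\ell}\Big\rangle_\tau+O(\eta).
\label{main}
\end{equation}

Equation~(\ref{old}) would follow if ${\cal L}(z)$ were replaced by $\ln|z|$ and the three distributions by a single point. Quantum motion thus acts in two ways. The singularity at $\tau=2x$ is smoothed over the length $\ell$ by the recoil phase $k^2\ell^2$. The singularity at $x=0$ is sampled at two different times, at which the particle cannot both be sharply localized.

We shall need some properties of ${\cal L}$. Replace $e^{-ik^2}$ in Eq.~(\ref{L}) by $e^{-Ak^2}$ with ${\rm Re}\,A>0$, and let $A\to i$ at the end. Expanding in $z$, and using
\begin{equation}
\int_0^\infty\frac{dk}{k}\big(\cos k-e^{-Ak^2}\big)=\frac12(\ln A-\gamma),
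\label{gauss}
\end{equation}
we obtain the everywhere convergent series
\begin{equation}
{\cal L}(z)=-\frac\gamma2-\frac12\sum_{n=1}^\infty\Gamma\Big(\frac n2\Big)\cos\Big(\frac{n\pi}{4}\Big)\frac{z^n}{n!}.
\label{series}
\end{equation}
In the same way, the derivative of ${\cal L}(z)-{\cal L}(-z)$ is the Gaussian integral $-\int_{-\infty}^\infty dk\,\cos kz\,\sin k^2$, whence
\begin{equation}
{\cal L}(z)={\cal L}(-z)+\sqrt\pi\int_0^z dy\,\sin\frac{y^2-\pi}{4}.
\label{refl}
\end{equation}
For $z>0$, the substitution $u=kz+k^2$ gives
\begin{equation}
{\cal L}(-z)=\ln z+\int_0^\infty\frac{\cos u\,du}{(z+k)(z+2k)},\qquad
\frac{d}{dz}{\cal L}(-z)=\int_0^\infty\frac{\sin u\,du}{z+2k}.
\nonumber
\end{equation}
Both amplitudes decrease with $u$. Thus $|{\cal L}(-z)-\ln z|\le z^{-2}$, and ${\cal L}(-z)$ increases with $z$. The Fresnel integral in Eq.~(\ref{refl}) is $O(1/z)$ at large $z$, and its least value for $z>0$ occurs at $z=\sqrt\pi$. Consequently
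\begin{equation}
{\cal L}(z)=\ln|z|+O(1/|z|)\quad(|z|\ge1),\qquad |{\cal L}(z)-\ln(1+|z|)|\le C,
\label{asym}
\end{equation}
and the absolute minimum ${\cal L}_*={\cal L}(z_*)$ lies in $0\le z\le\sqrt\pi$. The first ten terms of Eq.~(\ref{series}) give $z_*\approx1.43$ and ${\cal L}_*\approx-0.926$.

\section{Optimal limits on the boundary effect}
\label{limits}
We now look for the extreme values of $B$. Let $r=2|x|/\tau$, and write Eq.~(\ref{main}) as
\begin{equation}
2B=\langle K\rangle_{\tau/2}-Q[\psi]+O(\eta),
\label{KQ}
\end{equation}
where
\begin{equation}
K={\cal L}\Big(\frac{1-r}{\epsilon}\Big)+{\cal L}\Big(\frac{1+r}{\epsilon}\Big)+2\ln\epsilon,\qquad
Q[\psi]=\langle\ln r\rangle_0+\langle\ln r\rangle_\tau .
\nonumber
\end{equation}
For a fixed $c\in(0,1/2]$, Eq.~(\ref{asym}) gives
\begin{equation}
K=\begin{cases}
\ln|1-r^2|+O(\epsilon/c), & |1-r|\ge c,\\
\ln2\epsilon+{\cal L}(z)+\ln(1-\epsilon z/2)+O(\epsilon), & r=1-\epsilon z,\ \ |\epsilon z|\le c .
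\end{cases}
\label{K}
\end{equation}

Two estimates relate the averages at different times. Let $\xi_t$ be a free wave function with $\xi_{\tau/2}=\xi$, $\|\xi\|\le1$, and $\|p\xi\|\le Cmw'$, where $w'=w+1/m\tau$. Averages in $\xi$, including $Q[\xi]$, are taken without dividing by its norm. First, $d\langle h\rangle_t/dt={\rm Re}\langle h'\xi_t|p\xi_t\rangle/m$ implies
\begin{equation}
|\langle h\rangle_t-\langle h\rangle_{\tau/2}|\le Cw'\tau\sup|h'|,\qquad 0\le t\le\tau .
\label{transport}
\end{equation}
Second, suppose that the weight of $\xi$ in $r<1/2$ is $O(w'^2)$. Let $\zeta$ equal 1 for $r\le1/4$, vanish for $r\ge1/2$, and be linear in between. Taking $h=\zeta^2$ in the expression for $d\langle h\rangle_t/dt$ gives $\big|d\|\zeta\xi_t\|/dt\big|\le Cw'/\tau$. The weight in $r<1/4$ therefore remains $O(w'^2)$ for $0\le t\le\tau$. In that region $\ln(1/4r)\le\ln m\tau+\ln_+(1/8m|x|)$, and everywhere $|\xi_t|^2\le\|\xi\|\,\|p\xi\|\le Cmw'$. Hence $\langle\ln_+(1/4r)\rangle_t\le C(w'^2\ln m\tau+w')=O(\eta)$. Writing $\ln r=\ln\max(r,1/4)-\ln_+(1/4r)$ and applying Eq.~(\ref{transport}) to the first term, we find for such $\xi$
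\begin{equation}
Q[\xi]=2\langle\ln\max(r,1/4)\rangle_{\tau/2}+O(\eta).
\label{away}
\end{equation}

We begin with the lower limit. For any slow state, $\ln r\le\ln\max(r,1/2)$ and Eq.~(\ref{transport}) give
\begin{equation}
2B\ge\inf_{r\ge0}\big[K-2\ln\max(r,1/2)\big]-C\eta .
\nonumber
\end{equation}
Use Eq.~(\ref{K}) with $c=1/2$. For $|1-r|\ge1/2$ the bracket is at least $\ln(5/9)-C\epsilon$. For $|1-r|\le1/2$ it equals $\ln2\epsilon+{\cal L}(z)+O(\epsilon+\epsilon|z|)$. The last error is bounded, while ${\cal L}\to\infty$ for $|z|\to\infty$. Thus only a bounded range of $z$ matters, and the infimum is $\ln2\epsilon+{\cal L}_*+O(\epsilon)$. Since $2\epsilon=(m\tau/2)^{-1/2}$, every slow state satisfies
\begin{equation}
B\ge-\frac14\ln\frac{m\tau}{2}+\frac{{\cal L}_*}{2}-C\eta .
\label{lower}
\end{equation}

To see that this is optimal, take a real centered Gaussian whose square has variance $\sigma^2$. Multiply its Fourier transform by a fixed smooth even function of $p/mw$, equal to 1 for $|p|\le mw/2$ and to 0 for $|p|\ge mw$, and call the resulting packet $G$. Let $\psi\propto G(x-x_0)-G(x+x_0)$, with $x_0=\tau/2+O(\ell)$. Consider a limit in which $\eta\to0$ and $mw\sigma\to\infty$, with $\sigma\le w\tau$. In units of $\sigma$, $G$ tends to the Gaussian in the Schwartz topology. The weight in $r<1/2$ is $O(\sigma^2/\tau^2)$, so Eq.~(\ref{away}) applies and gives $Q\to0$. Therefore
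\begin{equation}
B=-\frac14\ln\frac{m\tau}{2}+\frac12\Big\langle{\cal L}\Big(\frac{\tau-2|x|}{\ell}\Big)\Big\rangle_{\tau/2}+o(1).
\label{packet}
\end{equation}
If $w^2m\tau\to\infty$, these conditions allow $\sigma/\ell\to0$. The choice $2x_0=\tau-z_*\ell$ then saturates Eq.~(\ref{lower}). The strongest subvacuum effect is thus reached by a packet that comes to a focus halfway through the measurement, with $\tau$ exceeding the round-trip time by $z_*\ell$.

Equation~(\ref{packet}) also gives the depth of the well for a packet of given width. At $\tau=2x_0$ the average is the real part of Eq.~(\ref{gauss}) with $A=2\sigma^2/\ell^2+i$, and
\begin{equation}
B=\frac18\ln\left[\frac{4\sigma^4}{x_0^4}+\frac{1}{(mx_0)^2}\right]-\frac\gamma4+o(1).
\label{depth}
\end{equation}

The upper limit rests on Beckner's logarithmic uncertainty relation \cite{beckner1995}. For a normalized odd function $f$, which corresponds to a radial function in three dimensions, it reads
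\begin{equation}
\int dx\,|f|^2\ln|x|+\int dp\,|\hat f|^2\ln|p|\ \ge\ \ln2+\frac{\Gamma'(3/4)}{\Gamma(3/4)}=\frac\pi2-\gamma-2\ln2 .
\label{beckner}
\end{equation}
We recall why the constant is optimal. The unitary sine transform takes $x^{-1/2+i\nu}$ to $e^{i\vartheta(\nu)}p^{-1/2-i\nu}$, with $\vartheta=\nu\ln2+2\arg\Gamma(3/4+i\nu/2)$. The left side of Eq.~(\ref{beckner}) is then the mean of $\vartheta'(\nu)$ in the Mellin transform of $f$, and $\vartheta'$ is least at $\nu=0$. The bound is approached by $f(x)\propto x^{-1/2}\beta(R^{-1}\ln x)$ on $x>0$, where $\beta$ is smooth and compactly supported and $R\to\infty$.

Free evolution gives $|\xi_\tau(x)|^2=(m/\tau)|\hat f(mx/\tau)|^2$ with $f=e^{imx^2/2\tau}\xi_0$. For odd $\xi$, Eq.~(\ref{beckner}) thus becomes
\begin{equation}
-Q[\xi]\le M\|\xi\|^2,\qquad M=\ln m\tau+\gamma-\frac\pi2 .
\label{M}
\end{equation}
Next, Eqs.~(\ref{asym}) and (\ref{K}) show that $K\le\ln(\epsilon+c)+C<0$ for $|1-r|\le c$, if $c$ is fixed small enough. Hence $K\le2\ln_+r+C\epsilon$ for all $r$, and
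\begin{equation}
2B\le U[\psi]+C\eta,\qquad U[\xi]=2\langle\ln_+r\rangle_{\tau/2}-Q[\xi].
\label{U}
\end{equation}

The first term of $U$ is unbounded, so the part of the state far from the mirror has to be separated. We adapt the localization formula used for Schr\"odinger operators \cite{cfks}. Let $\chi_1$ and $\chi_2$ be fixed smooth real functions of $r$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $r\le1/2$ and $\chi_2=1$ for $r\ge1$. By Eq.~(\ref{L}), apart from a term proportional to the squared norm, $Q$ is an integral with measure $dk/k$ of real parts of expectation values of
\begin{equation}
T=\exp[2ik(X\pm p\tau/2m)] .
\nonumber
\end{equation}
This unitary operator shifts momenta by $2k$ and positions by $d=\mp k\tau/m$. Therefore
\begin{equation}
\langle\psi|T\psi\rangle-\sum_j\langle\chi_j\psi|T\chi_j\psi\rangle=\langle\psi|T\theta\psi\rangle,\qquad
\theta(x)=\frac12\sum_j[\chi_j(x+d)-\chi_j(x)]^2 .
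\nonumber
\end{equation}
Both $|\theta|$ and $\tau|\theta'|$ are at most $C\min(1,k^2/m^2)$. From $[p,T]=2kT$ we get
\begin{equation}
2k\,|\langle\psi|T\theta\psi\rangle|\le\|p\psi\|\,\|\theta\psi\|+\|p\theta\psi\|\le Cmw'\min(1,k^2/m^2).
\nonumber
\end{equation}
Dividing by $2k^2$ and integrating over $k$ gives $Q[\psi]=Q[\chi_1\psi]+Q[\chi_2\psi]+O(w')$, and the same relation follows for $U$.

Both pieces are odd and satisfy $\|p\chi_j\psi\|\le Cmw'$. For the first, $\ln_+r$ vanishes on its support, and Eq.~(\ref{M}) gives $U[\chi_1\psi]\le M\|\chi_1\psi\|^2$. The second is supported in $r\ge1/2$, and Eq.~(\ref{away}) gives $U[\chi_2\psi]\le2\ln2\,\|\chi_2\psi\|^2+C\eta$. Since $M>2\ln2$ for large $m\tau$, every slow state satisfies
\begin{equation}
B\le\frac12\Big(\ln m\tau+\gamma-\frac\pi2\Big)+C\eta .
\label{upper}
\end{equation}

This limit is optimal too. Take $f$ from the family described below Eq.~(\ref{beckner}), and let $\psi_0=\ell^{-1/2}e^{-ix^2/4\ell^2}f(x/\ell)$. In units of $\ell$, the wave functions at $t=0$, $\tau/2$, and $\tau$ are fixed Schwartz functions. If $w^2m\tau\to\infty$, then $mw\ell\to\infty$, and a smooth truncation at $|p|=mw$ has a vanishing effect on them. At fixed $x/\ell$ we have $K\to0$, while $|K|\le C+2\ln(1+2|x|/\ell)$ by Eq.~(\ref{asym}). Thus $\langle K\rangle_{\tau/2}\to0$. Finally, $-Q$ is as close to $M$ as we wish for large $R$.

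In summary, when $\eta\to0$ and $w^2m\tau\to\infty$, for instance with $w=(m\tau)^{-1/4}$, the extremes over all slow states are
\begin{equation}
\inf B=-\frac14\ln\frac{m\tau}{2}+\frac{{\cal L}_*}{2}+o(1),\qquad
\sup B=\frac12\Big(\ln m\tau+\gamma-\frac\pi2\Big)+o(1).
\label{range}
\end{equation}
Together with Eq.~(\ref{Fslow}), this gives
\begin{equation}
\inf\frac{(\Delta v)^2}{(\Delta v)^2_{\rm free}}\longrightarrow\frac34,\qquad
\sup\frac{(\Delta v)^2}{(\Delta v)^2_{\rm free}}\longrightarrow\frac32 ,
\label{ratio}
\end{equation}
with corrections of order $1/\ln m\tau$.

A quantum particle has a spread of velocities from the start. The variance of $p/m$ at time $\tau$ therefore also contains a correlation between $v$ and the initial velocity. This correlation has no boundary part if $\psi$ is real and contact with the wall is ignored, that is, if the particle moves on the whole line in the field of Eq.~(\ref{H}). Indeed, in that case $\langle p\rangle=O(g^2)$, and the change of $\langle p^2\rangle$ at order $g^2$ is
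\begin{equation}
g^2\Big[\iint\langle\phi_t\,p^2\phi_{t'}\rangle-\iint_{t>t'}\langle p^2\phi_t\phi_{t'}\rangle-\iint_{t<t'}\langle\phi_t\phi_{t'}\,p^2\rangle\Big],
\nonumber
\end{equation}
where $\phi_t=\phi(X(t),t)$ and the integrals are over $t$ and $t'$. The boundary terms take the momentum from $q-k$ through $q$ to $q+k$, with $k$ of either sign. Their sum is
\begin{equation}
g^2\int_{-\infty}^\infty\frac{dk}{4\pi|k|}\int dq\,\hat\psi^*(q+k)\hat\psi(q-k)\big[k^2(S_>+S_<)+2qk(S_>-S_<)\big].
\nonumber
\end{equation}
Here $S_\gtrless$ is the integral of $e^{-i\Omega_-t+i\Omega_+t'}$ over the part $t\gtrless t'$ of the square $|t|,|t'|<\tau/2$, and $\Omega_\pm=|k|\pm kq/m-k^2/2m$. The substitution $(t,t')\to(-t',-t)$ shows that $S_\gtrless$ is even in $q$. For real $\psi$, so is $\hat\psi^*(q+k)\hat\psi(q-k)$. The term proportional to $q$ then drops out, and the remainder is exactly $g^2B/\pi$. Equations~(\ref{main}) and (\ref{lower}) do not require $\psi$ to be odd, and the single real packet $G(x-x_0)$ obeys Eq.~(\ref{packet}). In this setting the optimal subvacuum limit thus holds for the ordinary velocity variance as well.

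\section{Backreaction}
\label{back}
Higher orders in $g$ include radiation reaction \cite{gour1999} and the force exerted by the image charge. We now show that they cannot make the mean squared velocity diverge. Restrict the modes in Eq.~(\ref{H}) to $\mu<k<\Lambda$, with $0<\mu<1/\tau<\Lambda$, so that $H$ is self-adjoint on the domain of the free Hamiltonian. Let $\Psi_t$ be the exact state. We take $\Psi_0$ in that domain; the final bound extends by continuity to every $\psi_0$ of finite kinetic energy.

Conservation of $H$ does not suffice for a bound independent of the cutoffs, because the static energy $-g^2\int_0^\infty dk\,\sin^2(kx)/\pi k^2=-g^2x/2$ is unbounded below. We therefore split $\phi=\phi_<+\phi_>$ at $k=1/\tau$ and consider
\begin{equation}
E(t)=\Big\langle\frac{p^2}{2m}+\int_{1/\tau}^\Lambda dk\,k\,a_k^\dagger a_k+g\phi_>(X)\Big\rangle+\frac{g^2\tau}{\pi}.
\nonumber
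\end{equation}
Completing the square in each mode shows that the two field terms together are at least $-g^2\int_{1/\tau}^\infty dk/\pi k^2=-g^2\tau/\pi$. Hence $E\ge\langle p^2\rangle/2m$. Only the commutator of $g\phi_<(X)$ with $p^2/2m$ changes $E$, so that
\begin{equation}
\frac{dE}{dt}=-\frac gm\,{\rm Re}\,\langle p\Psi_t|\phi_<'(X)\Psi_t\rangle,\qquad
\frac{d}{dt}\sqrt{\frac{2E}{m}}\le\frac{|g|}{m}\,\|\phi'_<(X)\Psi_t\| .
\label{dE}
\end{equation}
The exact Heisenberg equation for the modes has the solution
\begin{equation}
a_k(t)=e^{-ikt}a_k-\frac{ig}{\sqrt{\pi k}}\int_0^tdt'\,e^{-ik(t-t')}\sin kX(t').
\nonumber
\end{equation}
Since $a_k\Psi_0=0$, it gives $\|a_k\Psi_t\|\le|g|t/\sqrt{\pi k}$. Write $\phi'_<(X)=D+D^\dagger$, with $D=\int_\mu^{1/\tau}dk\sqrt{k/\pi}\,\cos(kX)\,a_k$. Then $\|D\Psi_t\|\le|g|t/\pi\tau$ and $0\le[D,D^\dagger]\le1/2\pi\tau^2$. Therefore
\begin{equation}
\|\phi'_<(X)\Psi_t\|\le\frac{2|g|t}{\pi\tau}+\frac{1}{\sqrt{2\pi}\,\tau}.
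\nonumber
\end{equation}
Integration of Eq.~(\ref{dE}) from $0$ to $\tau$ now yields
\begin{equation}
\frac{\langle p^2(\tau)\rangle^{1/2}}{m}\le
\left[\frac{\langle p^2(0)\rangle}{m^2}+\frac{2g^2\tau}{\pi m}\right]^{1/2}
+\frac{g^2\tau}{\pi m}+\frac{|g|}{\sqrt{2\pi}\,m}.
\label{allorders}
\end{equation}
This holds for every $g$ and $\tau$. It involves no subtraction, and it is independent of both cutoffs and of the distance to the mirror.

\section{Final remarks}
Neither perfect reflection nor sudden switching has to be given up to obtain a finite dispersion in this model. It is enough to let the particle recoil. The effect is not that of a simple frequency cutoff. For a fixed particle with modes $k<\Lambda$ one has $F+B=\int_0^\Lambda dk\,(1+\cos2kx)(1-\cos k\tau)/k$. As $\Lambda\tau\to\infty$, its ratio to the free-space value tends to $1/2$ at $\tau=2x$ and to $2$ at $x=0$. Both values lie outside the range in Eq.~(\ref{ratio}).

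We can now say when position smearing describes quantum motion. For a fixed wave function of bounded momentum and $m\to\infty$, dominated convergence in Eq.~(\ref{BN}) gives $B\to\frac12\int dx\,|\psi|^2\ln|1-\tau^2/4x^2|$, which is the prescription of Ref.~\cite{dms2014}. Likewise, for $\sigma\gg\ell$, Eq.~(\ref{depth}) reproduces the leading term $(g^2/4\pi m^2)\ln(2\sigma^2/x_0^2)$ found there. The prescription fails for $\sigma\lesssim\ell$, a length much larger than the Compton wavelength. The well then stops deepening, and by Eq.~(\ref{lower}) no other slow state restores the divergence.

The scope of these results should be kept in mind. The optimal limits concern the coefficient of $g^2$. Beyond that order we have proved Eq.~(\ref{allorders}), but we have not estimated the corrections to Eq.~(\ref{range}). In a slow state $B$ involves only momenta below $mw$, where the nonrelativistic kinetic energy is appropriate. The free-space term also receives contributions from $k\sim m$, so the additive constant in Eq.~(\ref{Fslow}) is specific to the Hamiltonian~(\ref{H}). The corresponding limits for an electric charge in $(3+1)$ dimensions, where the round-trip singularity includes a pole \cite{yu2004}, remain to be found.

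\end{document}
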